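\documentclass[12pt]{article}

\usepackage{latexsym}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{hyperref}

\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{xmpl}[dfn]{Example}
\numberwithin{equation}{section}

\newcommand{\clh}{\mathcal{H}}
\newcommand{\clg}{\mathcal{G}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cld}{\mathcal{D}}
\newcommand{\bw}{\mathbb{W}}
\newcommand{\Ou}{\Omega_{\mathrm{u}}}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\supp}{supp}

\title{$C^{*}$-algebras of topological semigroups without the Ore condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be a closed submonoid of a second countable locally compact group. An isometric representation $V$ of $P$ is called tame if all words in the operators $V_a$ and $V_a^*$ are partial isometries. When the interior of $P$ is dense in $P$, we construct a groupoid with a Haar system such that the non-degenerate representations of its $C^*$-algebra correspond bijectively to the tame representations of $P$. This removes the Ore condition from a theorem of Sundar and adds its converse. We also prove that, among submonoids of positive Haar measure, those with dense interior are the only ones for which every tame representation comes from an action on a locally compact space.
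\end{abstract}

\noindent {\bf AMS Classification No. :} {Primary 22A22; Secondary 20M18, 43A65, 46L55.}

\section{Introduction}

Groupoids have been used to study operator algebras of continuous semigroups since the work of Muhly and Renault \cite{MR} on Wiener-Hopf operators over cones. Their method was extended by Nica \cite{Nica}, by Hilgert and Neeb \cite{HN} and by Renault and Sundar \cite{RS}. These papers concern the regular representation. For discrete semigroups, general isometric representations can be treated through Paterson's universal groupoid of an inverse semigroup \cite{Paterson} or through partial actions. See \cite{Auk}, \cite{ELQ} and \cite{Exel_book}. For non-discrete semigroups, the results on general representations that we know of all require an Ore condition.

Let $G$ be a second countable locally compact group with modular function $\Delta$, and let $P \subset G$ be a closed submonoid with interior $S$. An isometric representation of $P$ is a strongly continuous family of isometries $(V_a)_{a \in P}$ with $V_aV_b=V_{ba}$. We write $\mathcal{W}_V$ for the $C^*$-algebra generated by the operators $\int f(a)V_a\,da$, $f \in L^1(P)$. The main theorem of Sundar \cite{Sundar} assumes that $PP^{-1}=G$ and that $S$ is dense in $P$. It provides a groupoid $\Ou \rtimes P$ with the following property: whenever the projections $V_aV_a^*$ commute, there is a surjection $\lambda: C^*(\Ou \rtimes P) \to \mathcal{W}_V$ which satisfies
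\begin{equation}
\label{main formula}
\lambda(\widetilde{f})=\int f(a)\Delta(a)^{-\frac12}V_a^*\,da \qquad (f \in C_c(S)).
\end{equation}
Here $\widetilde f(x,g)=f(g)$. That paper does not show that every representation of the groupoid algebra arises in this way. For abelian $G$, such a converse was obtained in \cite{Weyl}, with the groupoid algebra replaced by a Morita equivalent crossed product.

We remove the Ore condition $PP^{-1}=G$, and we prove the converse in the same generality. Borrowing a term from \cite{Exel_book}, we call $V$ \emph{tame} if all words in the $V_a$ and the $V_a^*$ are partial isometries. Their range projections then commute. If $PP^{-1}=G$, tameness is equivalent to the hypothesis of \cite{Sundar}. In general it is stronger, and it cannot be avoided, since every representation that comes from an injective action on a space is tame.

Our main result, Theorem \ref{main}, is the following. \emph{If $S$ is dense in $P$, there is a locally compact, locally Hausdorff groupoid $\clg$ with a Haar system, and there are generators $\widetilde f$, $f \in C_c(S)$, of $C^*(\clg)$, such that (\ref{main formula}) is a bijection between the non-degenerate representations $\lambda$ of $C^*(\clg)$ and the tame representations $V$ of $P$. The range of $\lambda$ is $\mathcal{W}_V$.} One may also impose on $V$ any set of relations that hold in $G$. If all of them are imposed, then $\clg$ is Hausdorff and comes from a partial action of $G$. For an Ore semigroup, $C^*(\clg)$ is Sundar's algebra, so his correspondence is bijective for non-abelian groups as well.

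Without the Ore condition an element of $G$ need not be a fraction $ab^{-1}$, so the operators $W_{ab^{-1}}=V_b^*V_a$ and the Deaconu-Renault groupoid, on which \cite{Sundar} is based, are not available. We work with the locally compact space of words instead of $G$. Sections 2 and 3 introduce words and tame representations. In Section 4 we build the unit space from closures of certain sets of words. The order argument used there adapts the treatment of $P$-invariant subsets of $G$ in \cite{HN} and \cite{Sundar}. In Section 5 we show that the groupoid generated by a suitable action on a space $X$ is locally homeomorphic to $X \times G$, which gives the Haar system. Section 6 describes its representations, and Section 7 contains the main theorem.

In Section 8 we turn to the remaining hypothesis on $P$. If $P$ is a null set, then $\mathcal{W}_V=0$. If $P$ is not null and $S$ is not dense in $P$, we construct a tame representation which is not part of any covariant representation. For $P=\{0\}\cup[1,\infty)$ we show, moreover, that no $C^*$-algebra has the universal property above.

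\section{Preliminaries}

We keep the notation $G$, $P$, $S$, $\Delta$ of the introduction. The identity of $G$ is $e$, and $dg$ is a left Haar measure, so that $\int f(gh)\,dg=\Delta(h)^{-1}\int f(g)\,dg$. Since $PS \cup SP \subset S$, the set $S$ is dense in $P$ if and only if $e \in \overline{S}$. \emph{We assume this in Sections 2--7.} Then $SS=S$, because $t^{-1}a \in S$ if $a \in S$ and $t$ is near $e$. Also,
\begin{equation}
\label{null}
Q \setminus QS \text{ is null for every Borel set } Q \subset G \text{ with } QS \subset Q.
\end{equation}
Indeed $Qt \subset QS$ for $t \in S$, and $1_{Qt} \to 1_Q$ in $L^1_{loc}(G)$ as $t \to e$. In particular $P \setminus S$ is null.

Let $\Sigma=\{a^+:a \in S\} \sqcup \{a^-: a \in S\}$ be the disjoint union of two copies of $S$. Its elements are called letters. The space of words $\bw=\bigsqcup_{n \geq 0}\Sigma^n$ is locally compact and second countable. The empty word is denoted by $1$. The word $w^*$ is obtained from $w$ by reversing the order of the letters and changing all signs. Let $c:\bw \to G$ be the homomorphism with $c(a^{\pm})=a^{\pm 1}$, and let
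\[
N:=\{w \in \bw: c(w)=e\}.
\]
If $w=\sigma_1\cdots\sigma_n$, its \emph{vertices} are $g_i(w):=c(\sigma_1\cdots\sigma_i)$, $1 \leq i \leq n$. They identify the words with a given sequence of $n$ signs with an open subset of $G^n$.

Write $u<w$ if $u$ and $w$ have the same sequence of signs and $g_i(u)^{-1}g_i(w) \in S$ for all $i$. In particular $1<1$. This relation is transitive, and it is an open subset of $\bw \times \bw$. Every neighbourhood of a word $w$ contains words $u,v$ with $u<w<v$. To find them, multiply the vertices of $w$ on the right by $t^{\mp 1}$, with $t \in S$ near $e$. We use these facts without further comment.

Fix a subset $R \subset N$. The two cases of most interest are $R=\emptyset$ and $R=N$. Put
\[
\widetilde R:=R \cup \{\sigma\sigma^*: \sigma \in \Sigma\} \cup \{a^+b^+(ab)^-: a,b \in S\}.
\]
Suppose that $S$ acts on the right on a set $Z$ by injective maps. Let $za^+:=za$, and let $z \mapsto za^-$ be the inverse map, defined on $Za$. By composition, each word $w$ gives a partial bijection $z \mapsto zw$, whose domain we denote by $Z_w$. We call $Z$ an \emph{$R$-set} if $z\tau=z$ whenever $\tau \in R$ and $z \in Z_\tau$. The same then holds for $\tau \in \widetilde R$.

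Let $Z$ be an $R$-set. On the pairs $(z,w)$ with $z \in Z_w$, consider the equivalence relation generated by the \emph{moves}
\[
(z,u\tau v) \sim (z,uv) \qquad (\tau \in \widetilde R,\ z \in Z_{u\tau v}).
\]
The classes $[z,w]$ form a groupoid $Z \rtimes_R S$ with unit space $Z$, in which
\[
r[z,w]=z,\quad s[z,w]=zw,\quad [z,u][zu,v]=[z,uv],\quad [z,w]^{-1}=[zw,w^*].
\]
We have $[z,a^+b^+]=[z,(ab)^+]$, and $c[z,w]:=c(w)$ is a homomorphism into $G$.

\begin{lmma}
\label{ladder}
Let $Z$ be an $R$-set, let $u<w$ be non-empty words and let $z \in Z_u$. Then $z \in Z_w$ and $[z,w]=[z,ut^+]$, where $t=c(u)^{-1}c(w)$.
\end{lmma}
\textit{Proof.} We use induction on the length. Write $u=u'a^{\pm}$ and $w=w'b^{\pm}$, and put $t_0=c(u')^{-1}c(w')$ and $y=zu'$. If $u'$ is empty, then $t_0=e$ and we read $t_0^+$ as the empty word. By induction, $z \in Z_{w'}$ and $[z,w']=[z,u't_0^+]$.

If the last sign is $+$, then $t_0b=at$, and so $[y,t_0^+b^+]=[y,a^+t^+]$. If it is $-$, then $at_0=tb$. With $y'=ya^-$ we get $[y',a^+t_0^+]=[y',t^+b^+]$. Hence $yt_0^+ \in Zb$ and $[y,t_0^+b^-]=[y,a^-t^+]$. In both cases the assertion follows. \hfill $\Box$

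\begin{dfn}\rm
An \emph{$S$-space} is a second countable, locally compact Hausdorff space $X$ with a right action of $S$ such that $(x,a) \mapsto (xa,a)$ is a homeomorphism of $X \times S$ onto a subspace of $X \times S$. It is \emph{regular} if this subspace is open and $XS=X$.
\end{dfn}
A compact metrisable space with a continuous injective action of $P$, as in \cite{RS} and \cite{Sundar}, is an $S$-space.

\section{Tame isometric representations}

In \cite{Sundar} the adjoints $V_a^*$ are also required to depend continuously on $a$. This is automatic.

\begin{lmma}
\label{extension}
Every strongly continuous family of isometries $(V_a)_{a \in S}$ with $V_aV_b=V_{ba}$ extends uniquely to an isometric representation of $P$. For every isometric representation, $a \mapsto V_a^*$ is strongly continuous.
\end{lmma}
\textit{Proof.} Fix $t \in S$. The map $P \ni a \mapsto V_t^*V_{at}$ is a strongly continuous extension. It is isometric, anti-multiplicative and unique because $S$ is dense. If $a_0 \in P$ and $b \in a_0S$, then $V_a^*=V_b^*V_{a^{-1}b}$ for all $a \in P$ near $a_0$. \hfill $\Box$

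\medskip
Let $V$ be an isometric representation on $\clh$. Define a homomorphism $w \mapsto T_w$ on $\bw$ by $T_{a^+}=V_a^*$ and $T_{a^-}=V_a$. Then $T_{w^*}=T_w^*$ and $T_{a^+b^+}=T_{(ab)^+}$. Put
\[
D_w:=T_wT_w^*, \qquad E_a:=D_{a^-}=V_aV_a^*.
\]
Both $T_w$ and $D_w$ are strongly continuous in $w$.

\begin{dfn}\rm
We say that $V$ is \emph{tame} if the $D_w$, $w \in \bw$, are commuting projections. It is \emph{$R$-tame} if, in addition, $T_\tau$ is a projection for every $\tau \in R$.
\end{dfn}
A product $AB$ of partial isometries is a partial isometry if and only if $A^*A$ and $BB^*$ commute \cite[Lemma 2]{HW}. So this definition agrees with the one in the introduction, words in elements of $P$ being covered by continuity.

If $V$ is $R$-tame, then $T_\tau=D_\tau$ for all $\tau \in \widetilde R$. Also $D_{uv}T_u=T_uD_vD_{u^*}=T_uD_v$. Therefore
\begin{equation}
\label{move}
T_{u\tau v}=D_{u\tau}T_{uv}, \qquad D_{u \tau v}=D_{u\tau}D_{uv} \qquad (\tau \in \widetilde R).
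\end{equation}

\begin{xmpl}\rm
\label{shift}
Let $A \subset G$ be a Borel set with $AP \subset A$. On $L^2(A) \subset L^2(G)$, let $V^A_a\xi(y)=\Delta(a)^{-1/2}\xi(ya^{-1})$. Then
\[
T_w\xi(y)=\Delta(c(w))^{\frac12}\,\xi(yc(w))\prod_i 1_A(yg_i(w)) \qquad (y \in A).
\]
So $V^A$ is $N$-tame. The regular representation is the case $A=P$.
\end{xmpl}

\begin{xmpl}\rm
\label{Ore tame}
Suppose that $PP^{-1}=G$ and that the $E_a$ commute. It is shown in \cite[Section 3]{Sundar} that $W_{ab^{-1}}:=V_b^*V_a$ is well defined, that the operators $E_g:=W_gW_g^*$ are commuting projections, and that $W_gW_h=E_gW_{hg}$. If $w$ has vertices $g_1,\dots,g_n$, induction gives $T_w=E_{g_1^{-1}}\cdots E_{g_{n-1}^{-1}}W_{g_n^{-1}}$. So $V$ is $N$-tame. Thus, for an Ore semigroup and any $R$, the $R$-tame representations are those studied in \cite{Sundar}.
\end{xmpl}

\begin{xmpl}\rm
\label{free}
In general, commutativity of the $E_a$ does not imply tameness. Let $P$ be the free monoid on $a_1,\dots,a_4$ inside the free group, and let $p_2,p_4$ be non-commuting projections on $\mathbb{C}^2$. On $\ell^2(P) \otimes \mathbb{C}^2$ put $V_{a_i}(\delta_b \otimes \xi)=\delta_{ba_i} \otimes \xi$, with the two exceptions
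\[
V_{a_i}(\delta_e \otimes \xi)=\delta_{a_{i-1}} \otimes p_i\xi+\delta_{a_i} \otimes (1-p_i)\xi \qquad (i=2,4).
\]
Each $E_a$ is diagonal with respect to $(\delta_b)$. Its entry at $b$ lies in $C^*(1,p_2)$ if $b$ begins with $a_1$ or $a_2$, and in $C^*(1,p_4)$ otherwise. Hence the $E_a$ commute. But $V_{a_1}^*V_{a_2}$ and $V_{a_3}^*V_{a_4}$ are the projections onto $\delta_e \otimes p_2\mathbb{C}^2$ and $\delta_e \otimes p_4\mathbb{C}^2$, which do not commute.
\end{xmpl}

\section{The universal space}

Call $L \subset \bw$ \emph{admissible} if the following hold for all $u,v \in \bw$, $a,b \in S$, $\sigma \in \Sigma$ and $\tau \in R$.
\begin{enumerate}
\item[(A1)] $1 \in L$; if $uv \in L$ then $u \in L$; and if $u \in L$ then $ua^+ \in L$.
\item[(A2)] $ua^+b^+v \in L$ if and only if $u(ab)^+v \in L$.
\item[(A3)] $u\sigma\sigma^*v \in L$ if and only if $u\sigma \in L$ and $uv \in L$.
\item[(A4)] $u\tau v \in L$ if and only if $u\tau \in L$ and $uv \in L$.
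\end{enumerate}
The admissible sets form a closed, hence compact, subset $\Lambda$ of $\{0,1\}^{\bw}$. It plays the part of Paterson's unit space \cite{Paterson}, and the description by sets of words is in the spirit of \cite{Stephen}. The space $\Lambda$ ignores the topology of $S$. We shall pass to a quotient on which $S$ acts continuously.

For $L \in \Lambda$ and $w \in L$, the set $L_w:=\{v: wv \in L\}$ is admissible. By (A2), $La:=L_{a^+}$ defines an action of $S$ on $\Lambda$. If $\sigma \in L$, then (A3) gives $\sigma^* \in L_\sigma$ and $(L_\sigma)_{\sigma^*}=L$. So the action is injective, and $\Lambda a=\{L: a^- \in L\}$. By induction, $Lw$ is defined if and only if $w \in L$, and then $Lw=L_w$. By (A4), $\Lambda$ is an $R$-set.

By Lemma \ref{ladder}, if $u \in L$ and $u<w$, then $w \in L$. As the relation $<$ is open, it follows that
\begin{equation}
\label{up}
u \in \overline{L} \text{ and } u<w \quad \Longrightarrow \quad w \in \Int(L).
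\end{equation}
In particular $\Int(\overline L)=\Int(L)$. Define
\[
\Omega:=\{\overline{L}: L \in \Lambda\}, \qquad \kappa:\Lambda \to \Omega,\quad \kappa(L)=\overline L,
\]
and for $w \in \bw$ let
\[
U_w:=\{x \in \Omega: w \in \Int(x)\}, \qquad C_w:=\{x \in \Omega: w \in x\}.
\]
If $u<w$, then $C_u \subset U_w \subset C_w$. We give $\Omega$ the topology generated by the sets $U_w$ and $\Omega \setminus C_w$.

\begin{lmma}
\label{compact}
The map $\kappa$ is continuous, and $\Omega$ is compact and metrisable. The sets $U_w$ generate its Borel $\sigma$-algebra. The sets $\{(x,w): x \in U_w\}$ and $\{(x,w): x \notin C_w\}$ are open in $\Omega \times \bw$.
\end{lmma}
\textit{Proof.} By (\ref{up}),
\[
\kappa^{-1}(U_w)=\bigcup_{u<w}\{L: u \in L\}, \qquad \kappa^{-1}(C_w)=\bigcap_{v>w}\{L: v \in L\}.
\]
So $\kappa$ is continuous and $\Omega$ is compact. If $x,y \in \Omega$ and $u \in x \setminus y$, choose $w>u$ with $w \notin y$. Then $U_w$ and $\Omega \setminus C_w$ separate $x$ and $y$, so $\Omega$ is Hausdorff. Next,
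\[
U_w=\bigcup_{u<w}U_u, \qquad C_w=\bigcap_{v>w}C_v=\bigcap_{v>w}U_v,
\]
and here $u$ and $v$ may be restricted to a countable dense subset of $\bw$. This gives second countability and the assertion about Borel sets. It also shows that the last two sets in the lemma are $\bigcup_u U_u \times \{w: w>u\}$ and $\bigcup_v (\Omega \setminus C_v) \times \{w: w<v\}$. \hfill $\Box$

\medskip
The next lemma allows the action to descend to $\Omega$.

\begin{lmma}
\label{descent}
Let $L \in \Lambda$, $w \in \Int(L)$ and $v \in \bw$. Then
\[
wv \in \overline L \iff v \in \overline{Lw}, \qquad\quad wv \in \Int(L) \iff v \in \Int(Lw).
\]
\end{lmma}
\textit{Proof.} We may assume that $w$ and $v$ are non-empty. For $g \in G$, let $g \cdot v$ be obtained from $v$ by changing its first letter from $a^+$ to $(ga)^+$, or from $a^-$ to $(ag^{-1})^-$, provided that the result is a letter. This is defined and continuous on an open set of pairs $(g,v)$, which contains those with $g=e$. If $t \in S$ and $t \cdot v$ is defined, then $t^+v$ and $t \cdot v$ give the same partial bijection of $\Lambda$. When the first letter is $a^-$, this holds because $a=(at^{-1})t$ and $t$ acts injectively.

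Choose $u \in L$ with $u<w$, so close to $w$ that $t \cdot v$ is defined for $t=c(u)^{-1}c(w)$. Let $(w',v')$ be near $(w,v)$ and put $h=c(w)^{-1}c(w')$. Then $u<w'$, and both $h \cdot v'$ and $(th)\cdot v'=t \cdot (h \cdot v')$ are defined. By Lemma \ref{ladder}, $Lw'=(Lu)(th)$ and $Lw=(Lu)t$. Hence
\[
w'v' \in L \iff (th)\cdot v' \in Lu \iff h \cdot v' \in Lw.
\]
The map $(w',v') \mapsto h \cdot v'$ is continuous and sends $(w,v')$ to $v'$. So $L$ contains a neighbourhood of $wv$ if and only if $Lw$ contains a neighbourhood of $v$. The same holds for the complements of $L$ and $Lw$. \hfill $\Box$

\begin{ppsn}
\label{universal space}
There is a continuous action of $S$ on $\Omega$ for which $\kappa$ is equivariant. The set $\Omega_0:=\Omega S$ is open in $\Omega$, and it is a regular $S$-space and an $R$-set. The domain of a word $w$ in $\Omega_0$ is $U_w \cap \Omega_0$.
\end{ppsn}
\textit{Proof.} For $x \in U_w$, put $x_w:=\{v: wv \in x\}$. By Lemma \ref{descent}, if $x=\kappa(L)$ then $x_w=\kappa(Lw)$, and $\Int(x_w)=\{v: wv \in \Int(x)\}$. By the last part of Lemma \ref{compact}, the map $(x,w) \mapsto x_w$ is continuous on its open domain. Since $U_{a^+}=\Omega$, the formula $xa:=x_{a^+}$ defines the required action.

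We claim that $\Omega_0a=U_{a^-}$. Note that $b^-<a^-$ means $b \in Sa$. So $\kappa(L) \in U_{a^-}$ if and only if $b^- \in L$ for some $b \in Sa$, that is, if and only if $L \in \Lambda Sa$. Applying $\kappa$ proves the claim.

As $SS=S$, we get $\Omega_0=\Omega_0S=\bigcup_a U_{a^-}$, which is open. The map $(x,a) \mapsto (xa,a)$ sends $\Omega_0 \times S$ onto the open set $\{(y,a): y \in U_{a^-}\}$. It has the continuous inverse $(y,a) \mapsto (y_{a^-},a)$, because $La^+a^-=L$. Thus $\Omega_0$ is a regular $S$-space.

For $x \in \Omega$, the set $\Int(x)$ is closed under taking prefixes, by (A1). So $\sigma v \in \Int(x)$ if and only if $\sigma \in \Int(x)$ and $v \in \Int(x_\sigma)$. By induction, for $x \in \Omega_0$, the point $xw$ is defined if and only if $x \in U_w$, and then $xw=x_w$. Finally $\kappa(L)_\tau=\kappa(L\tau)=\kappa(L)$ whenever $\tau \in R$ and $\kappa(L) \in U_\tau$. \hfill $\Box$

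\section{Topology and Haar system on $X \rtimes_R S$}

In this section $X$ is a regular $S$-space which is an $R$-set, and $\clg:=X \rtimes_R S$. By induction on the length of words, $\cld:=\{(x,w): x \in X_w\}$ is open in $X \times \bw$, and $(x,w) \mapsto xw$ is continuous on $\cld$. A finite chain of moves which is valid at $x$ is valid at all nearby points. Hence
\[
X_{u,v}:=\{x \in X_u \cap X_v: [x,u]=[x,v]\}
\]
is open. Let $q:\cld \to \clg$ be the quotient map, and let $p=(r,c):\clg \to X \times G$. For $w \in \bw$ and $g \in c(w)S$, let $w(g)$ be the word $w\,(c(w)^{-1}g)^+$. Put
\[
B_w:=\{[x,wa^+]: x \in X_w,\ a \in S\}.
\]
Then $p$ maps $B_w$ bijectively onto $X_w \times c(w)S$, with inverse $(x,g) \mapsto [x,w(g)]$. The sets $B_w$ cover $\clg$, since $XS=X$ gives $[x,w]=[x,wa^-a^+]$ for some $a$.

\begin{lmma}
\label{open}
For every word $w$, the set $q^{-1}(B_w)$ is open in $\cld$.
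\end{lmma}
\textit{Proof.} Suppose $[x,u]=[x,wa^+]$. If $u$ is empty, it is an isolated point of $\bw$, and we use the openness of $X_{u,wa^+}$. Otherwise choose $u_0<u$ so close to $u$ that $x \in X_{u_0}$ and $b:=c(w)^{-1}c(u_0) \in S$. Put $t=c(u_0)^{-1}c(u)$, so that $a=bt$. By Lemma \ref{ladder},
\[
[x,u_0t^+]=[x,u]=[x,wb^+t^+].
\]
Cancelling, we get $x \in X_{u_0,wb^+}$. Now let $y \in X_{u_0,wb^+}$ and $u'>u_0$. Such pairs $(y,u')$ form a neighbourhood of $(x,u)$. With $t'=c(u_0)^{-1}c(u')$, Lemma \ref{ladder} gives $[y,u']=[y,u_0(t')^+]=[y,w(bt')^+] \in B_w$. \hfill $\Box$

\medskip
We use the standard conventions for locally Hausdorff groupoids, as in \cite{MW} and \cite{Paterson}. The space $\clc(\clg)$ is spanned by the compactly supported continuous functions on open Hausdorff subsets, extended by zero. Given a Haar system $(\mu^x)$, it is a $*$-algebra with
\[
F*F'(\gamma)=\int F(\eta)F'(\eta^{-1}\gamma)\,d\mu^{r(\gamma)}(\eta), \qquad F^*(\gamma)=\overline{F(\gamma^{-1})}.
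\]
The algebra $C^*(\clg)$ is its enveloping $C^*$-algebra for the representations bounded by $\|F\|_I:=\sup_x \max\{\int |F|\,d\mu^x,\int |F^*|\,d\mu^x\}$.

\begin{ppsn}
\label{Haar}
There is a unique topology on $\clg$ in which each $B_w$ is open and $p|_{B_w}$ is a homeomorphism onto its image. With this topology, $\clg$ is a second countable, locally compact, locally Hausdorff groupoid with unit space $X$. A Haar system is given by
\[
\int F\,d\mu^x=\int_G \sum_{p(\gamma)=(x,g)}F(\gamma)\,dg.
\]
If $R=N$, then $p$ identifies $\clg$ with an open subset of $X \times G$, and so $\clg$ is Hausdorff.
\end{ppsn}
\textit{Proof.} By Lemma \ref{open}, $p(B_v \cap B_w)=\{(x,g): (x,v(g)) \in q^{-1}(B_w)\}$ is open. So the charts $p|_{B_w}$ are compatible, and they define the topology. The map $q$ is continuous, because $p \circ q$ is continuous and the sets $q^{-1}(B_w)$ are open. Countably many of these sets cover $\cld$, so $\clg$ is second countable.

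On $B_w$, the map $q$ has the continuous section $[x,w(g)] \mapsto (x,w(g))$. The maps $r$ and $s$, the product and the inverse are all given by continuous formulas on $\cld$, so they are continuous on $\clg$. The map $x \mapsto [x,1]$ is continuous and has the left inverse $r$, so it is a homeomorphism onto the unit space. Each fibre $r^{-1}(x)$ is Hausdorff, since its diagonal is given by the closed conditions $s(\gamma)=s(\eta)$ and $\gamma\eta^{-1}=[x,1]$.

By partitions of unity, $\clc(\clg)$ is spanned by the spaces $C_c(B_w)$. For $F \in C_c(B_w)$, the function $x \mapsto \int F\,d\mu^x=\int_S F[x,wa^+]\,da$ belongs to $C_c(X_w)$. The measure $\mu^x$ has full support in $r^{-1}(x)$, and left invariance follows from that of $dg$.

Let $R=N$. If $x \in X_u \cap X_v$ and $c(u)=c(v)$, then $u^*v \in R$, and so $[x,v]=[x,uu^*v]=[x,u]$. Thus the local homeomorphism $p$ is injective. \hfill $\Box$

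\medskip
For $R=N$, the groupoid $\clg$ is therefore that of a partial action of $G$ on $X$, in the sense of \cite{Abadie}.

We shall need a local formula for convolution. Regard $F \in C_c(B_u)$ as a function $F(x,g)$ in $C_c(X \times G)$ by means of $p$. Call a pair $F \in C_c(B_u)$, $F' \in C_c(B_v)$ \emph{small} if $\supp(F)\supp(F') \subset B_w$ for some $w$, the supports being taken in $B_u$ and $B_v$. The sets
\[
\{(\gamma,\eta): s(\gamma) \neq r(\eta) \text{ or } \gamma\eta \in B_w\}, \qquad w \in \bw,
\]
form an open cover of $\clg \times \clg$. Taking a Lebesgue number on the compact metrisable space $\supp(F) \times \supp(F')$, and then partitions of unity, we see that \emph{a bilinear identity on $\clc(\clg)$ need only be checked on small pairs.} For a small pair, put
\begin{equation}
\label{H}
H(x,g,k):=F(x,g)\,F'(xu(g),g^{-1}k),
\end{equation}
which is read as $0$ where $F(x,g)=0$. Then $H \in C_c(X \times G \times G)$. If $H(x,g,k) \neq 0$, then $[x,u(g)v(g^{-1}k)]$ lies in the compact set $\supp(F)\supp(F') \subset B_w$, and so it equals $[x,w(k)]$. It follows that
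\begin{equation}
\label{convolution}
F*F' \in C_c(B_w), \qquad (F*F')(x,k)=\int H(x,g,k)\,dg.
\end{equation}

\section{Covariant representations}

Let $X$ be an $S$-space. For a bounded Borel function $\phi$ on $X$ and a word $w$, let $\beta_w\phi(x)=\phi(xw)$ for $x \in X_w$, and $\beta_w\phi(x)=0$ otherwise. Then $\beta_u\beta_v=\beta_{uv}$. Representations of $C_0(X)$ are extended to bounded Borel functions by their spectral measures.

\begin{dfn}\rm
A \emph{covariant representation} of $X$ is a pair $(\pi,V)$, consisting of a non-degenerate representation of $C_0(X)$ and an isometric representation of $P$ on the same Hilbert space, such that $V_a\pi(\phi)V_a^*=\pi(\beta_{a^-}\phi)$ for all $a \in S$ and $\phi \in C_c(X)$.
\end{dfn}
This relation extends to bounded Borel functions, since the matrix coefficients of both sides are finite measures on $X$. In particular $E_a=\pi(1_{Xa})$. As $1_{Xa}\phi=\beta_{a^-}\beta_{a^+}\phi$, we also get $V_a^*\pi(\phi)V_a=\pi(\beta_{a^+}\phi)$. Hence, for all words $w$,
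\begin{equation}
\label{covariance}
T_w\pi(\phi)T_w^*=\pi(\beta_w\phi), \qquad D_w=\pi(1_{X_w}), \qquad T_w\pi(\phi)=\pi(\beta_w\phi)T_w.
\end{equation}
So $V$ is necessarily tame. For instance, the representation of Example \ref{free} is not part of any covariant representation.

For the rest of this section, $X$ and $\clg$ are as in Section 5.

\begin{thm}
\label{disintegration}
The formula
\begin{equation}
\label{integrated}
\lambda(F)=\int_{c(w)S} \Delta(g)^{-\frac12}\,\pi(F(\cdot,g))\,T_{w(g)}\,dg \qquad (w \in \bw,\ F \in C_c(B_w))
\end{equation}
defines a bijection between the covariant representations $(\pi,V)$ of $X$ on $\clh$ in which $V$ is $R$-tame and the non-degenerate representations $\lambda$ of $C^*(\clg)$ on $\clh$.
\end{thm}
\textit{Proof.} In the first three steps, $(\pi,V)$ is given.

\textit{Step 1: $\lambda$ is well defined.} By (\ref{move}) and (\ref{covariance}), if $O$ is the intersection of the domains of the words in a chain of moves from $u$ to $v$, then $\pi(1_O)T_u=\pi(1_O)T_v$. The set $X_{u,v}$ is a countable union of such open sets $O$. Therefore
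\begin{equation}
\label{consistent}
\pi(1_{X_{u,v}})T_u=\pi(1_{X_{u,v}})T_v.
\end{equation}
We now argue as for \'etale groupoids; compare \cite{Exel_inverse}. Fix $g \in G$. If $c(w)=g$ and $\phi$ is a bounded Borel function vanishing outside $X_w$, let $\phi\delta_w$ be the function on $c^{-1}(g)$ which equals $\phi(x)$ at $[x,w]$ and vanishes elsewhere. We claim that
\[
\lambda_g\Big(\sum_{i=1}^n \phi_i\delta_{w_i}\Big):=\sum_{i=1}^n\pi(\phi_i)T_{w_i}
\]
is well defined. Suppose that $\sum_i \phi_i\delta_{w_i}=0$, and let $Y$ be an atom of the finite Boolean algebra generated by the sets $X_{w_i,w_j}$. On the set of indices $i$ with $Y \subset X_{w_i}$, the condition $Y \subset X_{w_i,w_j}$ is an equivalence relation. The other $\phi_i$ vanish on $Y$. The sum of the $\phi_i$ over each class vanishes on $Y$, and $\pi(1_Y)T_{w_i}$ depends only on the class, by (\ref{consistent}). So $\pi(1_Y)\sum_i\pi(\phi_i)T_{w_i}=0$, and the claim follows.

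For $F \in \clc(\clg)$, write $\lambda_g(F)$ for $\lambda_g(F|_{c^{-1}(g)})$. If $F \in C_c(B_w)$, this is $\pi(F(\cdot,g))T_{w(g)}$, which is strongly continuous and compactly supported in $g$. So $\lambda(F):=\int \Delta(g)^{-1/2}\lambda_g(F)\,dg$ is a linear map on $\clc(\clg)$ which satisfies (\ref{integrated}).

\textit{Step 2: $\|\lambda(F)\| \leq \|F\|_I$.} Let $\xi,\eta$ be unit vectors, and let $\nu_\xi,\nu_\eta$ be the associated probability measures on $X$. By (\ref{covariance}),
\[
|\langle \pi(\phi)T_w\xi,\eta\rangle|^2 \leq \int |\phi|\,d\nu_\eta \int \beta_{w^*}|\phi|\,d\nu_\xi.
\]
Write $F|_{c^{-1}(g)}$ as a finite sum of functions $\phi_i\delta_{w_i}$ which are non-zero on disjoint sets. The Cauchy-Schwarz inequality gives $|\langle\lambda_g(F)\xi,\eta\rangle|^2 \leq I_1(g)I_2(g)$, where
\[
I_1(g)=\int \sum_{p(\gamma)=(x,g)}|F(\gamma)|\,d\nu_\eta(x), \qquad I_2(g)=\int \sum_{p(\gamma)=(x,g^{-1})}|F^*(\gamma)|\,d\nu_\xi(x).
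\]
Both $\int I_1(g)\,dg$ and $\int I_2(g)\Delta(g)^{-1}dg=\int I_2(g^{-1})\,dg$ are at most $\|F\|_I$. A second application of Cauchy-Schwarz gives the bound.

\textit{Step 3: $\lambda$ is a non-degenerate representation, and it determines $(\pi,V)$.} Since $(\pi(\phi)T_w)^*=\pi(\beta_{w^*}\overline\phi)T_{w^*}$, we have $\lambda_g(F)^*=\lambda_{g^{-1}}(F^*)$. Hence $\lambda(F)^*=\lambda(F^*)$. For a small pair, (\ref{covariance}), (\ref{consistent}) and (\ref{convolution}) give in turn
\begin{align*}
\lambda(F)\lambda(F')&=\iint \Delta(k)^{-\frac12}\pi(H(\cdot,g,k))\,T_{u(g)v(g^{-1}k)}\,dk\,dg\\
&=\iint \Delta(k)^{-\frac12}\pi(H(\cdot,g,k))\,T_{w(k)}\,dk\,dg=\lambda(F*F').
\end{align*}
For $\phi \in C_c(X)$ and $f \in C_c(S)$, let $\phi \otimes f \in C_c(B_1)$ be the function $[x,a^+] \mapsto \phi(x)f(a)$. Then
\begin{equation}
\label{tensor}
\lambda(\phi \otimes f)=\pi(\phi)\int f(a)\Delta(a)^{-\frac12}V_a^*\,da.
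\end{equation}
Taking strong limits, we recover $\pi(\phi)V_a^*$ and $V_a^*$ from $\lambda$. As $V_a^*$ is surjective, $\lambda$ is non-degenerate and determines $(\pi,V)$.

\textit{Step 4: construction of $(\pi,V)$ from $\lambda$.} Let now $\lambda$ be any non-degenerate representation of $C^*(\clg)$. As usual, $C_0(X)$ acts by multipliers, and $\pi(\phi)\lambda(F)=\lambda((\phi \circ r)F)$ defines a non-degenerate representation $\pi$.

For $a \in S$, the map $\ell_a(\gamma)=[r(\gamma),a^+]^{-1}\gamma$ is a homeomorphism of $\clg$ onto the open set $r^{-1}(Xa)$, and $\ell_b\ell_a=\ell_{ab}$. For $F \in \clc(\clg)$, let $j_aF:=\Delta(a)^{-1/2}F \circ \ell_a^{-1}$, extended by zero. We have
\[
F^**F'(\gamma)=\int \overline{F(\zeta)}F'(\zeta\gamma)\,d\mu_{r(\gamma)}(\zeta),
\]
where $\mu_x$ is the lift of $\Delta(g)^{-1}dg$ to $s^{-1}(x)$ along $c$. The map $\ell_a$ commutes with right translations. It also multiplies $\mu_x$-measures of sets by $\Delta(a)$, because $c(\ell_a\zeta)=a^{-1}c(\zeta)$. Hence $(j_aF)^**(j_aF')=F^**F'$. So $V_a\lambda(F):=\lambda(j_aF)$ defines isometries with $V_bV_a=V_{ab}$.

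To prove strong continuity at $a_0$, it is enough to consider $F \in C_c(B_u)$ such that $\ell_{a_0}(\supp F) \subset B_w$ for some $w$. Then $\ell_a(\supp F) \subset B_w$ for all $a$ in a compact neighbourhood $J$ of $a_0$. The map $(a,x,g) \mapsto (a,xa,a^{-1}g)$ is an open embedding of $J \times X \times G$ into itself. Hence $(a,\gamma) \mapsto j_aF(\gamma)$ lies in $C_c(J \times B_w)$, and $a \mapsto j_aF$ is continuous for $\|\cdot\|_I$. By Lemma \ref{extension}, $V$ extends to an isometric representation of $P$.

Let $\phi \in C_c(X)$. The definitions give $V_a\pi(\phi)=\pi(\beta_{a^-}\phi)V_a$. Moreover $((\beta_{a^-}\overline\phi) \circ r)F \in j_a\clc(\clg)$ for every $F$, so $V_aV_a^*\pi(\beta_{a^-}\overline\phi)=\pi(\beta_{a^-}\overline\phi)$. Taking adjoints, we get $\pi(\beta_{a^-}\phi)=\pi(\beta_{a^-}\phi)V_aV_a^*=V_a\pi(\phi)V_a^*$. So $(\pi,V)$ is covariant.

\textit{Step 5: $V$ is $R$-tame and (\ref{integrated}) holds.} For $\phi \in C_c(X_w)$, define an operator on $\clc(\clg)$ by
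\[
(m_{\phi,w}F)(\gamma):=\phi(r(\gamma))\,F([r(\gamma),w]^{-1}\gamma),
\]
which is read as $0$ if $r(\gamma) \notin X_w$. We claim that
\begin{equation}
\label{multiplier}
\lambda(m_{\phi,w}F)=\Delta(c(w))^{-\frac12}\pi(\phi)T_w\lambda(F).
\end{equation}
For $w=1$ and $w=a^-$, this holds by definition. For $w=a^+$, apply $\lambda$ to the identity $j_am_{\phi,a^+}F=\Delta(a)^{-1/2}((\beta_{a^-}\phi) \circ r)F$, use covariance and cancel $V_a$. If $w=uv$, choose $\psi \in C_c(X_v)$ equal to $1$ on $(\supp \phi)u$. Then $m_{\phi,uv}=m_{\phi,u}m_{\psi,v}$ and $\pi(\phi)T_{uv}=\pi(\phi)T_u\pi(\psi)T_v$. So (\ref{multiplier}) follows by induction.

If $\tau \in R$, then $[x,\tau]$ is a unit, and (\ref{multiplier}) gives $\pi(\phi)T_\tau=\pi(\phi)$ for $\phi \in C_c(X_\tau)$. Hence $T_\tau=\pi(1_{X_\tau})T_\tau=\pi(1_{X_\tau})$, and $V$ is $R$-tame.

Let $\lambda'$ be the representation obtained from $(\pi,V)$ in Steps 1--3, and let $F,F'$ be a small pair. The function $H(\cdot,g,\cdot) \in C_c(B_w)$ of (\ref{H}) is $m_{F(\cdot,g),u(g)}F'$. It depends continuously on $g$ for $\|\cdot\|_I$, and its integral is $F*F'$. By (\ref{multiplier}), $\lambda(F)\lambda(F')=\lambda'(F)\lambda(F')$. This identity is bilinear, so it holds for all $F$ and $F'$. Therefore $\lambda=\lambda'$. \hfill $\Box$

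\section{The main theorem}

We now apply Theorem \ref{disintegration} to the space $\Omega_0$ of Section 4, which depends on $R$. Put $\clg_R:=\Omega_0 \rtimes_R S$.

\begin{ppsn}
\label{unique pi}
For every $R$-tame representation $V$, there is exactly one $\pi$ such that $(\pi,V)$ is a covariant representation of $\Omega_0$. Its range lies in the von Neumann algebra generated by the projections $D_w$.
\end{ppsn}
\textit{Proof.} By (\ref{covariance}), such a $\pi$ sends the indicator function of $U_w \cap \Omega_0$ to $D_w$. These sets generate the Borel $\sigma$-algebra, so uniqueness and the last assertion follow.

For existence, let $\chi$ be a character of the commutative $C^*$-algebra generated by the $D_w$. Then $\{w: \chi(D_w)=1\}$ is admissible. Indeed, (A1) holds since $D_{uv} \leq D_u=D_{ua^+}$, and (A2) holds since $T_{a^+b^+}=T_{(ab)^+}$. Conditions (A3) and (A4) follow from (\ref{move}) and the equality $D_{u\sigma\sigma^*}=D_{u\sigma}$. We obtain a continuous map from the character space to $\Lambda$, and hence a unital representation $\rho$ of $C(\Lambda)$ with $\rho(e_w)=D_w$, where $e_w(L)=1_L(w)$.

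As $E_a$ commutes with the range of $\rho$, the map $\psi \mapsto V_a^*\rho(\psi)V_a$ is a $*$-homomorphism. It agrees with $\psi \mapsto \rho(\psi(\,\cdot\,a))$ on the generators $e_w$, because $V_a^*D_wV_a=D_{a^+w}$. Put $\pi(\phi):=\rho(\phi \circ \kappa)$ for $\phi \in C(\Omega)$. Then
\begin{equation}
\label{compression}
V_a^*\pi(\phi)V_a=\pi(\phi(\,\cdot\,a)),
\end{equation}
first for continuous $\phi$ and then for bounded Borel $\phi$.

We claim that $\pi(1_{U_w})=D_w$. If $\phi \in C(\Omega)$ and $0 \leq \phi \leq 1_{U_w}$, then $\phi \circ \kappa \leq e_w$. Hence $\pi(1_{U_w}) \leq D_w$. If $u<w$, choose $\phi \in C(\Omega)$ with $1_{C_u} \leq \phi \leq 1_{U_w}$. Then $e_u \leq \phi \circ \kappa$, and so $D_u \leq \pi(1_{U_w})$. Letting $u \to w$ proves the claim, by strong continuity.

In particular $\pi(1_{\Omega_0a})=E_a$. Since $E_a \to 1$ strongly as $a \to e$, we get $\pi(1_{\Omega_0})=1$. So $\pi$ is non-degenerate on $C_0(\Omega_0)$. Finally, for $\phi \in C_c(\Omega_0)$, equation (\ref{compression}) applied to $\beta_{a^-}\phi$ gives
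$V_a\pi(\phi)V_a^*=E_a\pi(\beta_{a^-}\phi)E_a=\pi(\beta_{a^-}\phi)$. \hfill $\Box$

\medskip
Fix an increasing sequence $(\phi_n)$ in $C_c(\Omega_0)$, with values in $[0,1]$, which is eventually equal to $1$ on each compact set.

\begin{thm}
\label{main}
Let $P$ be a closed submonoid of a second countable locally compact group $G$, and assume that its interior $S$ is dense in $P$. Let $R \subset N$.
\begin{enumerate}
\item[(1)] The groupoid $\clg_R$ is second countable, locally compact and locally Hausdorff, and it has a Haar system. The groupoid $\clg_N$ is Hausdorff.
\item[(2)] For $f \in C_c(S)$, the limit $\widetilde f:=\lim_n \phi_n \otimes f$ exists in $C^*(\clg_R)$. These elements generate $C^*(\clg_R)$.
\item[(3)] For every Hilbert space $\clh$, the formula
\[
\lambda(\widetilde f)=\int f(a)\Delta(a)^{-\frac12}V_a^*\,da \qquad (f \in C_c(S))
\]
is a bijection between the non-degenerate representations $\lambda$ of $C^*(\clg_R)$ on $\clh$ and the $R$-tame isometric representations $V$ of $P$ on $\clh$. The range of $\lambda$ is $\mathcal{W}_V$.
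\end{enumerate}
In particular, $C^*(\clg_\emptyset)$ is universal for all tame representations.
\end{thm}
\textit{Proof.} Part (1) follows from Propositions \ref{universal space} and \ref{Haar}. By Theorem \ref{disintegration} and Proposition \ref{unique pi}, the non-degenerate representations $\lambda$ correspond bijectively to the $R$-tame representations $V$.

To prove (2), let $\lambda$ be the universal representation of $C^*(\clg_R)$, and let $(\pi,V)$ be the corresponding pair. Put $k=f\Delta^{-1/2}$ and $T=\int k(a)V_a^*\,da$. For $t \in S$ and a unit vector $\xi$, we have $\|(1-E_t)V_a^*\xi\|^2=\langle (E_a-E_{ta})\xi,\xi\rangle$. Hence
\begin{align*}
\|(1-E_t)T\xi\|^2 &\leq \|k\|_1\int_S |k(a)|\,\langle (E_a-E_{ta})\xi,\xi\rangle\,da\\
&=\|k\|_1\int_S \big(|k(a)|-|k(t^{-1}a)|\big)\langle E_a\xi,\xi\rangle\,da\\
&\leq \|k\|_1\,\|k-k(t^{-1}\,\cdot\,)\|_1.
\end{align*}
So $\|(1-E_t)T\| \to 0$ as $t \to e$. Now $E_t=\pi(1_{\Omega_0t})$, and $\Omega_0t$ is contained in the compact subset $\Omega t$ of $\Omega_0$. So $1-\pi(\phi_n)=(1-\pi(\phi_n))(1-E_t)$ for large $n$. By (\ref{tensor}), $\lambda(\phi_n \otimes f)=\pi(\phi_n)T \to T$ in norm. As $\lambda$ is faithful, $\widetilde f$ exists.

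Let $\mathcal{B}$ be the $C^*$-algebra generated by the elements $\widetilde f$. The weak closure of $\lambda(\mathcal{B})$ contains every $V_a^*$, and hence the identity and every $T_w$. By Proposition \ref{unique pi} it contains the range of $\pi$, and by (\ref{integrated}) it contains the range of $\lambda$. Every bounded functional on $C^*(\clg_R)$ is weakly continuous in the universal representation. So $\mathcal{B}=C^*(\clg_R)$ by the Hahn-Banach theorem. This proves (2).

For any corresponding $\lambda$ and $V$, the formula in (3) follows from (\ref{tensor}). It determines $V$ from $\lambda$ by continuity, and $\lambda$ from $V$ by (2). By (\ref{null}), $C_c(S)$ is dense in $L^1(P)$, so the range of $\lambda$ is $\mathcal{W}_V$. \hfill $\Box$

\medskip
We now compare $\clg_N$ with the groupoid of \cite{Sundar}. Let $\Ou$ be the compact space of closed sets $A \subset G$ with $e \in A$ and $P^{-1}A \subset A$, with the Fell topology. The semigroup $P$ acts on it by right multiplication. If $PP^{-1}=G$, then by \cite[Section 4]{Sundar} the set
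\[
\Ou \rtimes P=\{(A,g) \in \Ou \times G: g^{-1} \in A\}
\]
is a locally compact Hausdorff groupoid, with $r(A,g)=A$, $s(A,g)=Ag$ and Haar system $1_{A^{-1}}(g)\,dg$.

\begin{ppsn}
\label{concrete}
Let $R=N$. The map $A \mapsto L_A:=\{w: g_i(w)^{-1} \in A \text{ for all } i\}$ is a continuous equivariant surjection of $\Ou$ onto $\Omega$. If $PP^{-1}=G$, it is a homeomorphism.
\end{ppsn}
\textit{Proof.} The set $L_A$ is closed. Comparing vertices shows that it is admissible and that $L_{Aa}=L_Aa$. The condition $w \notin L_A$ is open in $A$. So is the condition that $L_A$ meets the open set $\{u: u<w\}$, which is a union of open boxes in the vertex coordinates. Hence the map is continuous.

Let $L \in \Lambda$ and $Q=c(L)$. Then $e \in Q$ and $QS \subset Q$. By (A1), the vertices of a word in $L$ lie in $Q$. Conversely, we show by induction that a word $w$ whose vertices lie in $Q$ belongs to $L$. Only the case $w=ua^-$ with $u \in L$ needs an argument. Choose $v \in L$ with $c(v)=c(w)$. Then $c(va^+)=c(u)$, and since $R=N$ we get $Lu=(Lv)a$. So $w \in L$. It follows that $\overline L=L_A$ with $A=(\overline{Q})^{-1} \in \Ou$.

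If $PP^{-1}=G$, every $g \in G$ has the form $ab^{-1}$ with $a,b \in S$. Then $g^{-1} \in A$ if and only if $a^+b^- \in L_A$, so the map is injective. \hfill $\Box$

\begin{crlre}
\label{Ore}
Suppose that $PP^{-1}=G$. There is an isomorphism of $C^*(\clg_N)$ onto $C^*(\Ou \rtimes P)$ which sends $\widetilde f$ to the function $(A,g) \mapsto f(g)$, for every $f \in C_c(S)$. Hence (\ref{main formula}) is a bijection between the non-degenerate representations of $C^*(\Ou \rtimes P)$ and the isometric representations of $P$ with commuting range projections.
\end{crlre}
\textit{Proof.} Identify $\Omega$ with $\Ou$. Since $G=SS^{-1}$, the map $p$ identifies $\clg_N$ with the reduction of $\Ou \rtimes P$ to the open set $\Omega_0$, and the Haar systems agree. Extension by zero gives a $*$-homomorphism $\iota: C^*(\clg_N) \to C^*(\Ou \rtimes P)$.

Let $F \in C_c(\Ou \rtimes P)$ and $F_n=(1-\phi_n \circ r)F$. By (\ref{null}), $Ag \in \Omega_0$ for almost every $g \in A^{-1}$. So the continuous functions $A \mapsto \int_{A^{-1}}|F_n^*(A,g)|\,dg$ decrease to $0$, and by Dini's theorem they do so uniformly. Thus $F_n^**F_n \to 0$ uniformly, with supports in a fixed compact set. Hence $(\phi_n \circ r)F \to F$ in $C^*(\Ou \rtimes P)$. This identifies $\iota(\widetilde f)$. Applying the same fact to adjoints, we see that $F$ is approximated by the functions $(\phi_n \circ r)F(\phi_m \circ s) \in C_c(\clg_N)$. So $\iota$ is onto.

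Let $\lambda$ be a faithful non-degenerate representation of $C^*(\clg_N)$, and let $V$ correspond to it. Sundar's theorem, as stated in the introduction, gives a representation $\lambda'$ of $C^*(\Ou \rtimes P)$ satisfying (\ref{main formula}). Then $\lambda' \circ \iota$ and $\lambda$ agree on generators, so $\iota$ is injective. The last assertion follows from Theorem \ref{main} and Example \ref{Ore tame}. \hfill $\Box$

\begin{xmpl}\rm
Let $P$ be the set of matrices with non-negative entries in $G=SL_2(\mathbb{R})$. The identity is a limit of matrices in $G$ with positive entries, so Theorem \ref{main} applies. This semigroup is not Ore. Indeed, take $a=\left(\begin{smallmatrix}2&3\\1&2\end{smallmatrix}\right)$ and let $b$ be its transpose. In each column of a matrix in $aP$ the upper entry is strictly the larger one, and in $bP$ it is strictly the smaller one. So $a^{-1}b \notin PP^{-1}$.
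\end{xmpl}

\section{Must the interior be dense?}

We now drop the assumption that $S$ is dense in $P$. The definitions of tame representations, $S$-spaces and covariant representations still make sense, and Example \ref{shift} and the relations (\ref{covariance}) remain valid. We use the Steinhaus-Weil theorem: the product of two compact sets of positive Haar measure has non-empty interior \cite[20.17]{HR}.

\begin{thm}
\label{sharp}
Let $P \subset G$ be a closed submonoid of positive Haar measure. The following are equivalent.
\begin{enumerate}
\item[(1)] The interior $S$ is dense in $P$.
\item[(2)] Every tame representation of $P$ is part of a covariant representation of some $S$-space.
\item[(3)] Each representation $V^A$ of Example \ref{shift} is part of a covariant representation of some $S$-space.
\end{enumerate}
\end{thm}
\textit{Proof.} Proposition \ref{unique pi} shows that (1) implies (2), and (2) clearly implies (3). Suppose that (1) fails. Then $S \neq \emptyset$ and $e \notin \overline S$. Choose a compact neighbourhood $U$ of $e$ with $U^2 \cap S=\emptyset$, and put $K=P \cap U$. The set $K^2 \subset P \cap U^2$ has empty interior, so $K$ is null. Let $O$ be an open neighbourhood of $e$ with $O^{-1}O \subset U$. Then $MP \cap O \subset MK$ for every $M \subset O$.

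Every non-empty open set contains a compact set $M$ of positive measure such that $MK$ is nowhere dense. Indeed, let $(h_i)$ be dense in $G$, and choose $M$ disjoint from the null set $\bigcup_i h_iK^{-1}$. The compact set $MK$ then contains no $h_i$. The same holds with $K^{-1}$ in place of $K$.

Let $(O_n)$ be a base of non-empty open subsets of $O$. Choose, inductively, compact sets $M_n,M_n' \subset O_n$ of positive measure such that $M_nK$ and $M_n'K^{-1}$ are nowhere dense and
\[
M_n \cap \bigcup_{j<n}M_j'K^{-1}=\emptyset, \qquad M_n' \cap \bigcup_{j \leq n}M_jK=\emptyset.
\]
The Borel set $A:=\bigcup_n M_nP$ satisfies $AP \subset A$. It contains every $M_n$ and meets no $M_n'$. So both $A$ and its complement have positive measure in every non-empty open subset of $O$.

Let $V=V^A$, so that $E_a$ is multiplication by $1_{Aa}$. Fix $b \in S$. Choose open sets $O'$ and $J$ with $e \in O' \subset O$, $b \in J \subset S$ and $O'bJ^{-1} \subset O$. The set $Y:=(A \cap O')b \subset A$ has positive measure. Let $(J_n)$ be a base of non-empty open subsets of $J$, and let $Q$ be a countable dense subset of $J$. For $y \in Y$, both $\{a \in J_n: y \in Aa\}$ and its complement in $J_n$ have positive measure.

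Suppose that $\xi \in L^2(Y)$ and $E_a\xi=0$ for all $a \in Q \cap J_n$. By continuity this holds for all $a \in J_n$, and Fubini's theorem gives $\xi=0$. The same argument applies to $1-E_a$. All these projections are multiplication operators, so
\[
\bigvee_{a \in Q \cap J_n}E_a \geq 1_Y \quad \text{and} \quad \bigvee_{a \in Q \cap J_n}(1-E_a) \geq 1_Y \qquad \text{for every } n.
\]
Assume that $(\pi,V)$ is a covariant representation of an $S$-space $X$. Since $E_a=\pi(1_{Xa})$, the Borel set
\[
\bigcap_n \Big(\Big(\bigcup_{a \in Q \cap J_n}Xa\Big) \cap \Big(\bigcup_{a \in Q \cap J_n}(X \setminus Xa)\Big)\Big)
\]
has a non-zero spectral projection. Let $x$ be one of its points. Then $\{a \in J: x \in Xa\}$ and its complement are both dense in $J$. On the other hand, $\{(ya,a): y \in X,\ a \in S\}$ is locally compact, and hence locally closed in $X \times S$. So $\{a \in J: x \in Xa\}$ is locally closed in $J$. A dense locally closed set is open, and so its complement cannot be dense. This contradiction shows that (3) fails. \hfill $\Box$

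\medskip
Theorem \ref{sharp} excludes models built from actions on spaces. In the following example, which is an Ore semigroup, every other $C^*$-algebraic model is excluded too. We do not claim this stronger conclusion for all semigroups whose interior is not dense.

\begin{xmpl}\rm
Let $G=\mathbb{R}$ and $P=\{0\} \cup [1,\infty)$. We show that there is no $C^*$-algebra $\mathcal{B}$, with elements $\widetilde f$ for $f \in C_c(S)$, such that every tame $V$ satisfies (\ref{main formula}) for some representation $\lambda$ of $\mathcal{B}$, and every non-degenerate $\lambda$ satisfies (\ref{main formula}) for some tame $V$.

Suppose that $\mathcal{B}$ exists. Let $A_n=[1,\infty) \cup \bigcup_{k=0}^{n-1}[\frac{2k}{2n},\frac{2k+1}{2n}]$. Then $A_n+P \subset A_n$, and $1_{A_n} \to h:=\frac12 1_{[0,1)}+1_{[1,\infty)}$ in the weak$^*$ topology of $L^\infty(\mathbb{R})$. Let $\xi=1_{[2,3]}$. In the representation $V^{A_n}$, a word $w$ with vertices $g_1,\dots,g_m$ satisfies
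\[
\langle T_w\xi,\xi\rangle=\int \xi(y)\,\xi(y+g_m)\prod_{i<m}1_{A_n}(y+g_i)\,dy.
\]
The vertices are independent coordinates. So these functions of $w$ converge weak$^*$ to the same expression with $h$ in place of $1_{A_n}$. Take a weak$^*$ cluster point of the corresponding vector functionals on $\mathcal{B}$. The GNS construction gives a tame $V$ and a vector $\eta$. Evaluating on products of the elements $\widetilde f$ and their adjoints, we find that
\[
\langle T_w\eta,\eta\rangle=\int \xi(y)\,\xi(y+g_m)\prod_{i<m}h(y+g_i)\,dy
\]
for almost all non-empty $w$. Both sides are continuous, since the proof that $a \mapsto V_a^*$ is continuous in Lemma \ref{extension} needs only $S \neq \emptyset$. So the equality holds for all non-empty $w$. Take $w=2^-2^+$. The right-hand side equals $\frac12$ for $w$ and $\frac14$ for $ww$. This is impossible, because $T_w=V_2V_2^*$ is a projection.
\end{xmpl}

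\end{document}
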